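# Noise sensitivity of strictly balanced subgraphs: the optimal range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lubetzky and Steif proved that containing a given strictly balanced graph with $\ell\to\infty$ edges is a strongly noise sensitive property of $\mathcal G(n,p)$ if $\ell\le\sqrt{\log n/\log\log n}$. They also showed that it need not be noise sensitive if $\ell\asymp\log n$.

Here we close this gap. Noise sensitivity holds for all such graphs with at most $\ell$ edges if and only if $n^{1/\ell}/\ell^2\to\infty$, which puts the transition at $(\frac12+o(1))\log n/\log\log n$. Strong noise sensitivity holds for all of them if and only if $\ell=o(\log n/(\log\log n\,\log\log\log n))$. We also find the corresponding ranges when the noise tends to zero.

## 1. Introduction

Noise sensitivity, a notion due to Benjamini, Kalai and Schramm [1], expresses that resampling a small fraction of the input of a Boolean function makes its output almost independent of what it was.

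Let $\omega$ be a finite family of i.i.d. Bernoulli($p_n$) variables, and obtain $\omega^\varepsilon$ by resampling each of them independently with probability $\varepsilon$. A sequence of increasing Boolean functions $(f_n)$ is *nondegenerate* if $\mathbb P(f_n=1)$ stays away from $0$ and $1$. It is *noise sensitive* (Sens) w.r.t. $\varepsilon=\varepsilon(n)$ if
$$\operatorname{Cov}\big(f_n(\omega),f_n(\omega^\varepsilon)\big)\to0 .$$
A *1-witness* is a minimal set $W$ such that $\omega_W\equiv1$ forces $f_n=1$. Following Lubetzky and Steif [9], the sequence is *1-strongly noise sensitive* (StrSens$_1$) w.r.t. $\varepsilon$ if
$$\max_W\ \mathbb P\big(f_n(\omega^\varepsilon)=1\mid\omega_W\equiv1\big)-\mathbb P(f_n=1)\to0,$$
where $W$ runs over the 1-witnesses. When $\varepsilon$ is not mentioned, the condition is required for every fixed $\varepsilon\in(0,1)$. StrSens$_1$ implies Sens [9, Lemma 3.1].

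### 1.1. Strictly balanced graphs

Throughout, $f_n$ is the indicator that $G\sim\mathcal G(n,p)$ contains a copy of a given graph $H_n$. A graph is *strictly balanced* if its ratio of edges to vertices exceeds that of each proper subgraph. We say that $H_n$ is Sens (or StrSens$_1$) if $(f_n)$ is so for every $p=p(n)$ that makes it nondegenerate.

Theorem 1.6 of [9] states that strictly balanced graphs with $1\ll e(H_n)\le\sqrt{\log n/\log\log n}$ are StrSens$_1$. It also gives an example with $e(H_n)\asymp\log n$ that is not Sens. Later work on noise sensitivity in random graphs has treated critical components [8, 10] and the minimum spanning tree [6], and we know of no improvement to either bound. Our main result shows that neither bound is the truth, and that the two notions break down at different sizes.

**Theorem 1.1.** *Let $\ell_n\to\infty$, and consider all sequences of strictly balanced graphs with $1\ll e(H_n)\le\ell_n$.*

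1. *All of them are* Sens *if and only if $n^{1/\ell_n}/\ell_n^2\to\infty$.*
2. *All of them are* StrSens$_1$ *if and only if*
$$\ell_n=o\Big(\frac{\log n}{\log\log n\cdot\log\log\log n}\Big).$$

Both thresholds come from a small subgraph $F$ that occurs many times in $H_n$. If $H_n$ has $\ell$ edges, it can contain order $\ell$ copies of a fixed $F$ whose expected count in $G$ is only of order $n^{1/\ell}$. The fluctuations of that count affect $f_n$ once $n^{1/\ell}\lesssim\ell^2$. For the strong notion, $F$ may have order $\log\ell$ edges, since some of its copies in a witness still survive the noise. Such an $F$ can have $\exp(c\log\ell\,\log\log\ell)$ automorphisms, and this produces the triple logarithm.

### 1.2. Quantitative noise sensitivity

A noise level $\varepsilon\gg1/e(H_n)$ is always necessary for Sens (Lemma 2.2). The next two theorems say when it is sufficient. In both, $\varepsilon=\varepsilon(n)\in(0,\frac12]$ and $1/\varepsilon\ll\ell_n\le\log n$.

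**Theorem 1.2.** *All sequences of strictly balanced graphs with $1/\varepsilon\ll e(H_n)\le\ell_n$ are* Sens *w.r.t. $\varepsilon$ if and only if*
$$\log\frac{n^{1/\ell_n}}{\ell_n^2}\ \gg\ \frac1\varepsilon\log\frac2\varepsilon .$$

**Theorem 1.3.** *Put $s=\varepsilon^{-1}\log(\varepsilon\ell_n)$.*

1. *If $2\ell_n\,s\log s\le\log n$, then all sequences of strictly balanced graphs with $1/\varepsilon\ll e(H_n)\le\ell_n$ are* StrSens$_1$ *w.r.t. $\varepsilon$.*
2. *If $\ell_n\,s\log s\ge1000\log n$, then there are strictly balanced graphs with $(1-o(1))\ell_n\le e(H_n)\le\ell_n$ such that, for every nondegenerate choice of $p$, the sequence $(f_n)$ is not* StrSens$_1$ *w.r.t. $\varepsilon$.*

We do not determine the best constants in Theorem 1.3; they do not affect Theorem 1.1.

These results also explain the bound in [9], where the proof yields StrSens$_1$ for every $\varepsilon\gg1/e(H_n)$. That conclusion holds for all strictly balanced graphs with at most $\ell_n$ edges precisely when $\ell_n=O(\sqrt{\log n/\log\log n})$. Beyond this range the Poisson moment conditions of [9, Corollary 4.5] must therefore fail for some graphs, and a different method is needed.

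Our method studies the subgraphs of $H_n$ that are almost as dense as $H_n$. Their sizes and deficiencies are points of a planar lattice. Where the relevant points are collinear, these subgraphs are unions of disjoint blocks. Elsewhere they form a family of small VC-dimension, and the noise destroys them all.

Several ingredients are borrowed. Uncrossing is standard for submodular functions, and a VC-type bound was used to count small cuts in [3]. The double sampling argument is that of [5, 13]. Our examples use a cycle with evenly spaced extra edges, in the spirit of the balanced graphs constructed in [4, 11]. Weighted counts of isomorphisms between subgraphs also appear in the work of Chen and Li [2] on the different problem of detecting a noisy planted subgraph in $\mathcal G(n,c/n)$.

### 1.3. Organization

Section 2 collects the tools. Section 3 bounds the effect of a noisy witness and proves the positive halves of Theorems 1.2 and 1.3. Section 4 constructs the matching examples and deduces Theorem 1.1.

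## 2. Preliminaries

### 2.1. Notation

We usually drop the subscript $n$, and take $n$ large. The graph $H$ has $k$ vertices and $\ell$ edges, and $H\subset G$ means that $G$ contains a copy of $H$. Strictly balanced graphs are connected, so $k\le\ell+1$. We will always have $\ell\le\log n$, so that the falling factorial satisfies $(n)_v=(1-o(1))n^v$ uniformly in $v\le k$. "W.h.p." means with probability $1-o(1)$.

An edge set $T$ is viewed as a graph on the $v(T)$ vertices that it covers. It has $\operatorname{aut}(T)$ automorphisms and $\operatorname{emb}(T,H)$ embeddings into $H$ (not necessarily induced). An embedding is determined by the images of oriented edges, so $\operatorname{emb}(T,H)\le(2\ell)^{|T|}$.

### 2.2. Fourier analysis and noisy witnesses

For the $p$-biased Fourier–Walsh coefficients of $f$ we use the standard identities
$$\operatorname{Cov}\big(f(\omega),f(\omega^\varepsilon)\big)=\sum_{S\ne\varnothing}\hat f(S)^2(1-\varepsilon)^{|S|}\tag{2.1}$$
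and
$$\hat f(S)=(p(1-p))^{|S|/2}\,\mathbb E[\partial_Sf],\qquad \partial_Sf=\sum_{T\subseteq S}(-1)^{|S\setminus T|}f\big((G\setminus S)\cup T\big).\tag{2.2}$$

The 1-witnesses of $f$ are the copies of $H$ in $K_n$. Fix one, with edge set $E$. Let $R\subseteq E$ retain each edge with probability $e^{-\tau}$, independently of each other and of $G$, and put
$$\Gamma(\tau)=\mathbb P(H\subset G\cup R,\ H\not\subset G).$$
If $e^{-\tau}=1-\varepsilon$, then $G\cup R$ has the law of $\omega^\varepsilon$ given $\omega_E\equiv1$. Thus StrSens$_1$ w.r.t. $\varepsilon$ means that $\Gamma(-\log(1-\varepsilon))\to0$. Since $\Gamma$ is decreasing, $\Gamma(\varepsilon)\to0$ suffices.

**Lemma 2.1.** *For every $\tau\ge\varepsilon$ we have $\operatorname{Cov}(f(\omega),f(\omega^\varepsilon))\le\Gamma(\tau)^{\varepsilon/\tau}$.*

*Proof.* Inequality (3.2) of [9] says that, for increasing $f$ and any noise level $\delta$,
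$$\mathbb P(f(\omega^\delta)=1\mid f(\omega)=1)\le\max_W\mathbb P(f(\omega^\delta)=1\mid\omega_W\equiv1).$$
With $\delta=1-e^{-\tau}$, this and (2.1) give $\sum_{S\ne\varnothing}\hat f(S)^2e^{-\tau|S|}\le\Gamma(\tau)$. As $\sum_S\hat f(S)^2\le1$, Hölder's inequality gives $\sum_{S\ne\varnothing}\hat f(S)^2e^{-\varepsilon|S|}\le\Gamma(\tau)^{\varepsilon/\tau}$. Now use (2.1) and $1-\varepsilon\le e^{-\varepsilon}$. ∎

**Lemma 2.2** ([9, proof of Proposition 4.1]). *Let $(g_n)$ be increasing and nondegenerate, with all 1-witnesses of size at most $w$. Then $\sum_S|S|\hat g_n(S)^2\le w$. Consequently $(g_n)$ is not* Sens *w.r.t. any $\varepsilon\le\frac12$ with $\varepsilon=O(1/w)$.*

### 2.3. Pivotal sets

Say that a nonempty $T\subseteq E(K_n)$ *completes* $G$ if $H\subset G\cup T$ but $H\not\subset(G\cup T)\setminus\{e\}$ for every $e\in T$. This event depends only on $G\setminus T$. Denote its probability by $\pi(T)$. Let $\mathcal P$ be the set of edges common to all copies of $H$ in $G$, with $\mathcal P=\varnothing$ if there are no copies.

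**Lemma 2.3.** *The expected number of copies of $T$ in $\mathcal P$ equals $\pi(T)\,(n)_{v(T)}p^{|T|}/\operatorname{aut}(T)$. In particular,*
$$\pi(T)\le\frac{\operatorname{emb}(T,H)}{(n)_{v(T)}\,p^{|T|}}.$$

*Proof.* We have $T\subseteq\mathcal P$ exactly when $T\subseteq G$ and $T$ completes $G$. These events are independent, and summing over the copies of $T$ in $K_n$ gives the identity. A nonempty $\mathcal P$ lies inside one copy of $H$, so it contains at most $\operatorname{emb}(T,H)/\operatorname{aut}(T)$ copies of $T$. ∎

## 3. From a noisy witness to noise sensitivity

In this section $H$ is strictly balanced, $\ell\to\infty$, and $\mathbb P(f=1)\ge c$ for a constant $c>0$. The letter $C$ denotes constants depending only on $c$. Put
$$L=\frac{\log n}{\ell},\qquad \eta=\frac{8\log\ell}{L},$$
and assume that $L\ge2\log\ell$, so that $\eta\le4$. Both positive results will follow from one estimate.

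**Proposition 3.1.** *There is $q\in\mathbb N\cup\{\infty\}$, depending only on $H$ and $n$, such that for all $\tau\ge10^5\eta$ and $J\ge1$,*
$$\Gamma(\tau)\le C\Big(\ell^{-6}+e^{-\tau\ell}+e^{-\tau\sqrt{\ell/\eta}/60}+\frac\ell Je^{-\tau J}+\beta_J\Big),\tag{3.1}$$
*where $\beta_J=0$ if $q>J$, and otherwise*
$$\beta_J=\ell^2\max_{i\in\mathbb N,\ iq\le J}\big((2iq)^qe^{-L}\big)^i\ \le\ \ell^2(2J)^Je^{-L}.$$

Identify $H$ with the witness $E$, and define the *deficiency* of $T\subseteq E$ by
$$d(T)=\ell\,v(T)-k|T|.$$
Then $d(\varnothing)=d(E)=0$, and strict balance gives $d(T)\ge1$ for every other $T$. The function $d$ is submodular, because $v$ is. From $n^kp^\ell\ge\mathbb P(f=1)\ge c$ we get $n^{v(T)}p^{|T|}\ge c\,e^{Ld(T)}$. Hence, by Lemma 2.3,
$$\pi(T)\le C\operatorname{emb}(T,H)\,e^{-Ld(T)}.\tag{3.2}$$

Call a nonempty $T$ *dense* if $d(T)\le\eta|T|$. Its *scale* is the power of two $h$ with $h/2<|T|\le h$, so all scales are less than $2\ell$. The point $(|T|,d(T))$ lies in the lattice $\Lambda$ generated by $(1,-k)$ and $(0,\ell)$, which has determinant $\ell$. Let
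$$Q_h=[0,4h]\times[0,4\eta h],$$
and call the scale $h$ *collinear* if $\Lambda\cap Q_h$ is contained in a line. Any scale below a collinear one is collinear.

### 3.1. Scales that are not collinear

**Lemma 3.2.** *If $h$ is not collinear, then $h\ge\sqrt{\ell/(32\eta)}$. Moreover, for $\tau\ge10^5\eta$, the probability that $R$ contains a dense set of scale $h$ is at most $5e^{-\tau h/10}$.*

*Proof.* Suppose $\Lambda\cap Q_h$ has $P$ points. Its convex hull can be cut into at least $P-2\ge1$ nondegenerate lattice triangles, each of area at least $\ell/2$. Thus $16\eta h^2\ge(P-2)\ell/2$. This gives the bound on $h$, and also
$$P\le3(P-2)\le96\eta h^2/\ell .$$

Let $\mathcal T$ be the family of dense sets of scale $h$, which we may assume is nonempty. Let $D$ be its VC-dimension and let $Y=\{y_1,\dots,y_D\}$ be a shattered set. Choose $T_1,\dots,T_D\in\mathcal T$ with $T_i\cap Y=\{y_1,\dots,y_i\}$. For $1\le j\le D$, let $U_j$ be the set of edges lying in at least $j$ of the $T_i$. The $U_j$ are nested and have distinct traces on $Y$, so they have distinct sizes.

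We have $\sum_j|U_j|=\sum_i|T_i|\le Dh$. A vertex covered by $U_j$ is covered by at least $j$ of the $T_i$, so $\sum_jv(U_j)\le\sum_iv(T_i)$. Therefore
$$\sum_jd(U_j)\le\sum_id(T_i)\le D\eta h .$$
As $d\ge0$, Markov's inequality shows that at least $D/2$ of the distinct points $(|U_j|,d(U_j))$ lie in $Q_h$. We conclude that
$$D\le192\eta h^2/\ell.\tag{3.3}$$

We may assume $\tau h\ge16$, as otherwise the claimed probability bound exceeds $1$. Place an independent Poisson($2\tau$) number of points on each edge of $E$, and colour each point red or blue by a fair coin. Realize $R$ as the set of edges with no red point.

If $R$ contains a member of $\mathcal T$, select one using only the red points. It carries a Poisson number of blue points, with mean at least $\tau h/2\ge8$. By Chebyshev's inequality it carries at least $\tau h/4$ of them with probability at least $\frac12$. So it suffices to bound twice the probability that some $T\in\mathcal T$ carries at least $\tau h/4$ points, all of them blue.

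Condition on the uncoloured points, and let $Z$ be their number. By the Sauer–Shelah lemma [12, 13], the number of traces of $\mathcal T$ on these points is at most $\sum_{i\le D}\binom Zi\le z^{-D}(1+z)^Z$, for any $0<z\le1$. Since $\mathbb E(1+z)^Z=e^{2\tau\ell z}$, the probability in the lemma is at most
$$2\cdot2^{-\tau h/4}\,z^{-D}e^{2\tau\ell z}.$$
Take $z=y/40$, where $y=h/\ell\le2$. By (3.3),
$$D\log(1/z)\le192\eta h\cdot y\log(40/y)\le1152\eta h\le0.012\,\tau h .$$
Finally, $2\tau\ell z=\tau h/20$ and $\frac{\log2}4-\frac1{20}-0.012>\frac1{10}$. ∎

### 3.2. Collinear scales

**Lemma 3.3.** *There are $q\in\mathbb N\cup\{\infty\}$ and pairwise disjoint nonempty subsets of $E$, called blocks, whose sizes are multiples of $q$, with the following property. Every dense $T\ne E$ of collinear scale is a union of blocks, and*
$$\operatorname{emb}(T,H)\,e^{-Ld(T)}\le\prod_{\text{blocks }B\subseteq T}\ell\,(2|B|)^{|B|}e^{-L|B|/q}.$$

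*Proof.* If there is no such $T$, take $q=\infty$ and no blocks. Otherwise let $h_*$ be the largest collinear scale, and let $\mathcal L$ consist of $\varnothing$ and all dense $T\ne E$ with $|T|\le h_*$.

The line containing $\Lambda\cap Q_{h_*}$ passes through the origin and through a point with positive coordinates. Its lattice points are therefore the multiples of some $(q,d_0)$, with positive integers $q$ and $d_0\le\eta q$. It follows that
$$\mathcal L=\{T\subseteq E:\ |T|\le h_*,\ d(T)=d_0|T|/q\}.\tag{3.4}$$
In particular, $q$ divides $|T|$ and $d(T)\ge|T|/q$ for all $T\in\mathcal L$.

Let $T_1,T_2\in\mathcal L$. By submodularity and $d\ge0$, both $T_1\cap T_2$ and $T_1\cup T_2$ have size at most $2h_*$ and deficiency at most $2\eta h_*$. Their points therefore lie on the line. So $T_1\cap T_2\in\mathcal L$, and also $T_1\cup T_2\in\mathcal L$ whenever $|T_1\cup T_2|\le h_*$.

Every edge $e$ covered by $\mathcal L$ thus lies in a smallest member $\operatorname{cl}(e)$ of $\mathcal L$. Define the blocks to be the classes of edges having the same $\operatorname{cl}(e)$. Each member of $\mathcal L$ is a union of blocks.

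Let $B$ be the block of $e$, and let $e'\in\operatorname{cl}(e)\setminus B$. Then $\operatorname{cl}(e')\subsetneq\operatorname{cl}(e)$, so $\operatorname{cl}(e')$ misses $B$. Hence $\operatorname{cl}(e)\setminus B$ is the union of these sets $\operatorname{cl}(e')$, and it belongs to $\mathcal L$. This shows that $q$ divides $|B|$.

Now let $\varphi$ embed $T\in\mathcal L$ into $H$. It preserves the size and the deficiency of every subset of $T$. By (3.4), it maps the members of $\mathcal L$ inside $T$ bijectively onto those inside $\varphi(T)\in\mathcal L$. So $\varphi$ commutes with $\operatorname{cl}$ and maps blocks onto blocks. For each block $B\subseteq T$ there are at most $\ell$ choices of its image, and at most $2^{|B|}|B|!$ ways to map its oriented edges onto that image. Together with $d(T)\ge|T|/q$, this proves the bound. ∎

*Proof of Proposition 3.1.* Consider three bad events.

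- $R=E$. This has probability $e^{-\tau\ell}$.
- $R$ contains a dense set whose scale is not collinear. Summing Lemma 3.2 over powers of two bounds the probability by $Ce^{-\tau\sqrt{\ell/\eta}/60}$. (If $\tau\sqrt{\ell/(32\eta)}<1$, this bound is trivial.)
- $R$ contains a block of size greater than $J$. The blocks are disjoint, so this has probability at most $(\ell/J)e^{-\tau J}$.

Suppose that none of them occurs, that $H\subset G\cup R$, and that $H\not\subset G$. A minimal $T\subseteq R$ with $H\subset G\cup T$ is nonempty and disjoint from $G$, and it completes $G$. Either $T$ is not dense, or it is covered by Lemma 3.3 and all its blocks have size at most $J$. It remains to sum $\pi(T)$ over these two kinds of sets.

By (3.2), the sets that are not dense contribute at most
$$C\sum_{j\ge1}\ell^j(2\ell)^je^{-L\eta j}=C\sum_{j\ge1}(2\ell^{-6})^j=O(\ell^{-6}).$$
A block of size $iq\le J$ has weight $\ell((2iq)^qe^{-L})^i\le\beta_J/\ell$ in Lemma 3.3, and there are at most $\ell$ blocks. So the second kind contributes at most $C(e^{\beta_J}-1)$. This is $O(\beta_J)$ if $\beta_J\le1$, and (3.1) is trivial if $\beta_J>1$. ∎

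### 3.3. Proof of Theorem 1.3, part (1)

The hypothesis is preserved when $\ell_n$ is replaced by $\ell=e(H)$. So put $\kappa=\varepsilon\ell\to\infty$ and $s=\varepsilon^{-1}\log\kappa$; then $L\ge2s\log s$. We have $s\to\infty$ and
$$\log\ell\le\log\kappa+\log s=o(\log\kappa\,\log s)=o(\varepsilon s\log s).\tag{3.5}$$
Hence $\eta=o(\varepsilon)$, and Proposition 3.1 applies with $\tau=\varepsilon$ and $J=s$.

Every term of (3.1) tends to $0$. Indeed $\tau\ell=\kappa\to\infty$, and $\tau\sqrt{\ell/\eta}=\sqrt{\kappa\varepsilon/\eta}\to\infty$, and $(\ell/s)e^{-\varepsilon s}=1/\log\kappa$. Finally, $\beta_s\le\ell^2\,2^se^{-s\log s}\to0$ by (3.5). ∎

### 3.4. Proof of Theorem 1.2, sufficiency

Again we may replace $\ell_n$ by $\ell=e(H)$. Put $\xi=L-2\log\ell$, so that $\xi\gg\varepsilon^{-1}\log(2/\varepsilon)$. Choose $J$ with $\varepsilon J\to\infty$ so slowly that $J\log(2J)=o(\xi)$. Then $\beta_J\le e^{-\xi/2}$.

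Given $\tau\ge\varepsilon$, call a quantity $y$ *negligible* if $y^{\varepsilon/\tau}\to0$. By Lemma 2.1, it suffices to find $\tau\ge\max(\varepsilon,10^5\eta)$ for which all five terms of (3.1) are negligible.

The second term is negligible for every $\tau$, since $\varepsilon\ell\to\infty$. So is the third, since $\varepsilon^2\ell/\eta\to\infty$. To see this, note that it follows from $\eta\le4$ if $\varepsilon\ge\ell^{-1/4}$. If instead $\varepsilon<\ell^{-1/4}$, then $\varepsilon L\gg\log(2/\varepsilon)\ge\frac14\log\ell$, so $\varepsilon/\eta\to\infty$.

For the other terms, we pass to a subsequence and distinguish two cases.

*Case 1: $\xi\ge\log\ell$ or $q>J$.* Take $\tau=\max(\varepsilon,\,10^5\eta,\,2J^{-1}\log\ell)$. The first, fourth and fifth terms are at most $\ell^{-1/2}$. This is negligible, because
$$\frac\varepsilon\tau\log\ell=\min\Big(\log\ell,\ \frac{\varepsilon L}{8\cdot10^5},\ \frac{\varepsilon J}2\Big)\to\infty .$$

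*Case 2: $\xi<\log\ell$ and $q\le J$.* Apply (3.1) with $\tau=10^6$, and with $J'=\log\ell$ in place of $J$. The first and fourth terms are at most $1/\ell$. In $\beta_{J'}$, the term $i=1$ is at most $\ell^2(2J)^Je^{-L}\le e^{-\xi/2}$.

For $i\ge2$ we have $q\log(2iq)\le J\log(2\log\ell)=o(\log\ell)$. The last estimate is clear if $J\le\sqrt{\log\ell}$, and otherwise it follows from $J\log(2J)=o(\log\ell)$. As $e^{-L}\le\ell^{-2}$, these terms are at most $\ell^{2-(2-o(1))i}\le1/\ell$.

So the first, fourth and fifth terms are at most $e^{-\xi/2}$. This is negligible since $\varepsilon\xi\to\infty$. ∎

## 4. Graphs at the end of the range

### 4.1. The construction

Let $m\ge3$ be odd, and let $F=K_{2,m}$. This graph is strictly balanced and has $2\cdot m!$ automorphisms. Its numbers of edges and vertices, $a=2m$ and $b=m+2$, are coprime. Define the *excess* of a graph $U$ by
$$x(U)=b\,e(U)-a\,v(U).$$
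Then $x(F)=0$, and $x\le-1$ for all nonempty proper subgraphs of $F$. Also $x(U)=0$ forces $a\mid e(U)$.

Take positive integers $M$ and $N>a$ with
$$bM-(a-b)N=1.\tag{4.1}$$
The solutions form an arithmetic progression with step $(a-b,b)$, and they satisfy $M\le N\le5M$. For $1\le t\le M$, build $H$ as follows.

- Let $A$ be a disjoint union of $t$ copies of $F$. In each copy, designate one vertex of degree $m$ as its *hub*.
- Add a cycle on new vertices $1,\dots,N$, and mark the $M$ vertices $i$ with $\lfloor iM/N\rfloor>\lfloor(i-1)M/N\rfloor$.
- Join each marked vertex to one hub by an edge, called a *spoke*. Divide the spokes among the hubs as evenly as possible.

Thus $\ell=ta+M+N$, and $x(H)=1$ by (4.1). An *arc* is a path in the cycle, possibly a single vertex. For an arc $I$ with $|I|$ vertices, let $e_I$ count its edges together with the spokes at its vertices, and put $x_I=be_I-a|I|$.

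**Lemma 4.1.**

1. *Every arc has $x_I\le0$.*
2. *Every proper subgraph of $H$ has excess at most $0$. In particular, $H$ is strictly balanced.*
3. *The only subgraphs with $a$ edges and excess $0$ are the $t$ copies of $F$ in $A$.*
4. *$(m!)^t\le\operatorname{aut}(H)\le2N(m!)^t$.*

*Proof.* (1) An arc has fewer than $|I|M/N+1$ marked vertices. So $x_I<b|I|(1+M/N)-a|I|=|I|/N\le1$, and $x_I$ is an integer.

(2) Suppose a subgraph $U$ does not contain the whole cycle. It then meets the cycle in disjoint arcs $I$, and
$$x(U)\le x(U\cap A)+\sum_Ix_I\le0.\tag{4.2}$$
If $U$ contains the cycle and omits $j$ spokes, then $x(U)=x(U\cap A)+1-bj$. This is positive only if $j=0$ and $x(U\cap A)=0$. In that case $U$ contains every hub, hence every copy of $F$ in $A$, so $U=H$.

(3) Such a subgraph $U$ cannot contain the cycle, so equality holds throughout (4.2). Thus $U\cap A$ is a union of copies of $F$, and each arc of $U$ has $x_I=0$ and has all its spokes in $U$. Since $a>b$, an arc with $x_I=0$ has a spoke. If $U$ had an arc, it would therefore contain a spoke and a full copy of $F$, which is more than $a$ edges.

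(4) The hubs are exactly the vertices of degree greater than $m$. Deleting them leaves the cycle and $t$ stars. So an automorphism preserves the cycle, and its action there determines its action on the hubs. What remains is an arbitrary permutation of the $m$ vertices of degree $2$ in each copy of $F$. ∎

In the rest of this section we write $p=\lambda n^{-b/a}$, so that
$$n^{-v(U)}p^{-e(U)}=\lambda^{-e(U)}n^{x(U)/a}.\tag{4.3}$$
Let $X_F$ count the copies of $F$ in $G$, and put $\mu=\mathbb EX_F=(1-o(1))\lambda^a/(2\cdot m!)$.

### 4.2. When the copies of $F$ decide

Let $1\ll\ell_n\le\log n$ and $L_n=\ell_n^{-1}\log n$. In this subsection, $m$ is the least odd integer with
$$m\log m\ge10(L_n+\log\ell_n).\tag{4.4}$$
We assume that $t\ge1$ satisfies $tm=o(\ell_n)$, and we choose $M,N$ so that $\ell_n-a<\ell\le\ell_n$. Then $M+N\sim\ell_n$, and in particular $N>a$ and $t\le M$.

We have $m\to\infty$ and $m\log m\sim10(L_n+\log\ell_n)$. Now $mL_n=o(\log n)$, since $m=o(\ell_n)$. Also $m\log\ell_n$ is at most $mL_n$ if $L_n\ge\log\ell_n$, and it is $O(\log^2\ell_n)$ otherwise. Therefore
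$$m^2\log m=o(\log n).\tag{4.5}$$

**Lemma 4.2.** *Suppose that $\frac12\le\mu\le t$. Fix a copy of $H$ in $K_n$, and let $F_1,\dots,F_t$ be its copies of $F$.*

1. *$\operatorname{Var}X_F\le\mu+o(1)$. W.h.p. the copies of $F$ in $G$ are vertex-disjoint from each other and from all the $F_i$.*
2. *W.h.p. the following holds. If $A$ is a union of $t$ vertex-disjoint copies of $F$, each of which lies in $G$ or is one of the $F_i$, then $H\subset G\cup A$.*

*Proof.* By (4.4) and (4.5),
$$\lambda^a\ge m!\ge\ell^9n^{9/\ell_n},\qquad n^{1/a}\gg\ell^9(b+1)^b.\tag{4.6}$$

(1) Two distinct copies of $F$ that share a vertex intersect in a graph of excess at most $-1$. There are at most $(b+1)^b$ ways for them to overlap. By (4.3), the expected number of ordered pairs of this kind is at most $2\mu^2(b+1)^bn^{-1/a}=o(1)$. This gives the variance bound and the mutual disjointness. The expected number of copies meeting some $F_i$ is at most $\mu kb/n=o(1)$.

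(2) Fix a union $A$ of $t$ disjoint copies of $F$ in $K_n$, and choose and label its hubs. Each injection $\psi$ of the cycle into $[n]\setminus V(A)$ determines a set $E_\psi$ of $M+N$ cycle edges and spokes, which extends $A$ to a copy of $H$. Let $Y$ count the $\psi$ with $E_\psi\subseteq G$.

Janson's inequality [7, Theorem 2.18] states that $\mathbb P(Y=0)\le\exp(-(\mathbb EY)^2/\bar\Delta)$. Here $\bar\Delta$ is the sum of $\mathbb P(E_\psi\cup E_{\psi'}\subseteq G)$ over ordered pairs with $E_\psi\cap E_{\psi'}\ne\varnothing$, including $\psi=\psi'$. (Every edge set arises from equally many $\psi$, so repetitions do not affect the ratio.) For fixed $\psi$ and uniformly random $\psi'$,
$$\bar\Delta/(\mathbb EY)^2=\mathbb E\big[p^{-|E_\psi\cap E_{\psi'}|};\ E_\psi\cap E_{\psi'}\ne\varnothing\big].$$

Either the two cycles coincide, or they intersect in disjoint arcs $I$ of the first, and then $|E_\psi\cap E_{\psi'}|\le\sum_Ie_I$. A given family of $j$ disjoint arcs, with $v$ vertices in all, lies in the second cycle with probability at most $2(2N)^jn^{-v}$. Hence
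$$\frac{\bar\Delta}{(\mathbb EY)^2}\le2\Big[\exp\Big(2N\sum_I\lambda^{-e_I}n^{x_I/a}\Big)-1\Big]+4N\lambda^{-(M+N)}n^{1/a},$$
where the sum runs over all $N^2$ arcs.

Each arc has either $x_I\le-1$, or $x_I=0$ and $e_I\ge a$. By (4.6), its term is at most $\ell^{-9}$. Since $M+N\ge\ell_n/2\ge a$, (4.6) also gives $\lambda^{M+N}\ge\ell^9n^{1/a}$. So $\bar\Delta/(\mathbb EY)^2\le\ell^{-5}$, and $\mathbb P(Y=0)\le e^{-\ell^5}$.

The event $\{Y=0\}$ is independent of the edges inside $V(A)$. The expected number of unions $A$ as in the statement is at most $2^t\sum_j\mu^j/j!\le(2e)^t$. A union bound completes the proof. ∎

### 4.3. Proof of Theorem 1.3, part (2)

Put $\kappa=\varepsilon\ell_n$ and $t=\lfloor\sqrt\kappa\rfloor$, and define $m$ by (4.4). We have $s\log s\ge1000L_n$ by hypothesis, and $s\log s\gg\log\ell_n$ by (3.5). So $m\le s/30$. Since $s=\ell_n\kappa^{-1}\log\kappa$, this gives $tm=o(\ell_n)$, and we may take $H$ as in Section 4.2.

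Let $p_0$ be the value of $p$ at which $\mu=t-t^{0.6}$. By Lemma 4.2(1), at $p_0$ we have w.h.p.
$$t-2t^{0.6}\le X_F<t .$$
In particular $\mathbb P(f=1)\to0$ at $p_0$. So every nondegenerate choice of $p$ has $p\ge p_0$ for large $n$.

Now let $R$ retain each edge of a fixed witness with probability $1-\varepsilon$. The number of the $F_i$ contained in $R$ is binomial, with mean
$$t(1-\varepsilon)^a\ge te^{-2\varepsilon a}\ge t\kappa^{-2/15}\gg t^{0.6}.$$
So at $p_0$, w.h.p. these $F_i$ and the copies of $F$ in $G$ together give $t$ vertex-disjoint copies of $F$. By Lemma 4.2(2), $H\subset G\cup R$ w.h.p. By monotonicity the same holds for all $p\ge p_0$. Hence $\Gamma(-\log(1-\varepsilon))\ge\mathbb P(f=0)-o(1)$, which does not tend to $0$ when $(f_n)$ is nondegenerate. ∎

### 4.4. Proof of Theorem 1.2, necessity

Put $u=\varepsilon^{-1}\log(2/\varepsilon)$, and suppose that the condition fails. Along a subsequence we then have
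$$n^{1/\ell_n}\le\ell_n^2e^{Ku}\tag{4.7}$$
for a constant $K\ge1$, and one of the two cases below holds. It suffices to give a counterexample along this subsequence.

**Case 1: $\log\ell_n=O(u)$.** Define $m$ by (4.4). By (4.7) we have $m\log m=O(u)$, so $m=O(1/\varepsilon)=o(\ell_n)$. Take $H$ as in Section 4.2 with $t=1$, and choose $p$ so that $\mu=\frac12$.

Let $g$ be the indicator of $F\subset G$. By Lemma 4.2(1) and the first and second moment methods, $\frac13-o(1)\le\mathbb P(g=1)\le\frac12$. The 1-witnesses of $g$ have size $a=O(1/\varepsilon)$, so by Lemma 2.2, $g$ is not Sens w.r.t. $\varepsilon$. By Lemma 4.2(2), $\mathbb P(f\ne g)\to0$. So $f$ is also nondegenerate and not Sens w.r.t. $\varepsilon$.

**Case 2: $u=o(\log\ell_n)$.** Here (4.7) and $\ell_n\le\log n$ give $\ell_n\ge(\frac12-o(1))\log n/\log\log n$. We will show that $f$ has nonvanishing Fourier weight on the copies of $F$.

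*Choice of parameters.* Since $m!\ge m^{m/2}$, there is an odd $m\ge3$ with $m=O(1/\varepsilon)$ and
$$(m!)^{1/2}\ge m^2e^{Ku}.$$
Then $m\log m=O(u)=o(\log\log n)$. For a solution of (4.1) with $M\ge a$, take $t=\lceil M/a\rceil$. Then $\frac18\le ta/\ell\le\frac12$, and $H$ has maximum degree at most $3m$. Consider
$$\Phi=n^{1/\ell}(m!)^{ta/\ell-1}\,t^{-2}.$$

Passing from one solution of (4.1) to the next changes $t$ by at most $1$, and $\ell$ by at most $2a$. In the range $\frac15\log n/\log\log n\le\ell\le\ell_n$, it therefore changes $\log\Phi$ by
$$O\big(a\ell^{-2}\log n+a\ell^{-1}\log m!+t^{-1}\big)=o(1).$$
At the lower end of this range, $\Phi\to\infty$. At the upper end, (4.7) gives
$$\Phi\le(1+o(1))\,64a^2e^{Ku}(m!)^{-1/2}\le256+o(1).$$
So we can fix a solution in this range with $\Phi=300+o(1)$. It satisfies $1/\varepsilon\ll\ell\le\ell_n$ and $m\log m=o(\log\ell)$.

Let $X$ count the copies of $H$ in $G$, and choose $p$ so that $\mathbb EX=\frac12$. By (4.3), $\lambda^\ell=(\frac12+o(1))\,n^{1/a}\operatorname{aut}(H)$. Raising this to the power $a/\ell$ and using Lemma 4.1(4), we get
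$$\lambda^a=(1+o(1))\,n^{1/\ell}(m!)^{ta/\ell}=(300+o(1))\,m!\,t^2=\ell^{2+o(1)}.\tag{4.8}$$
In particular, $\mu=(150+o(1))t^2$ and $p\le n^{-1/2+o(1)}$.

*The second moment.* A uniformly random copy of $H$ in $K_n$ contains a given edge set $T$ with probability $\operatorname{emb}(T,H)/(n)_{v(T)}$. Summing over the possible sets of common edges of two distinct copies, and splitting them into components, gives
$$\frac{\mathbb E[X(X-1)]}{(\mathbb EX)^2}\le\sum_{T\subsetneq E}\frac{\operatorname{emb}(T,H)}{(n)_{v(T)}\,p^{|T|}}\le(1+o(1))\,e^\Sigma .$$
Here, by (4.3),
$$\Sigma=\sum_{T}\operatorname{emb}(T,H)\,\lambda^{-|T|}n^{x(T)/a},$$
with the sum over nonempty connected $T\subsetneq E$.

A connected set of $j$ edges is traced out by a walk of length $2j$. So there are at most $k(3m)^{2j}$ such sets, and each has at most $k(3m)^j$ embeddings. Put $\gamma=(3m)^3/\lambda$. By (4.8), $\gamma^a=\ell^{-2+o(1)}$, and so $\gamma\to0$. By Lemma 4.1, the terms of $\Sigma$ are of three kinds.

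- Those with $x(T)\le-1$ contribute at most $k^2n^{-1/a}=o(1)$.
- Those with $x(T)=0$ and $|T|\ge2a$ contribute at most $2k^2\gamma^{2a}=o(1)$.
- The $t$ copies of $F$ contribute $2\cdot m!\,t^2/\lambda^a=\frac1{150}+o(1)$.

Therefore
$$\mathbb P(X=1)\ge\mathbb EX-\mathbb E[X(X-1)]\ge\tfrac12-\tfrac14e^{1/150}-o(1)\ge\tfrac15 .$$
Since $\mathbb P(X\ge1)\le\frac12$, the sequence $(f_n)$ is nondegenerate.

*The Fourier weight.* Let $S$ be a copy of $F$ in $K_n$. When $X=1$, the set $\mathcal P$ is a copy of $H$ and contains $t$ copies of $F$. So Lemma 2.3 gives
$$\pi(S)\ge\frac t{5\mu}\gtrsim\frac1\ell .$$

Consider the increasing function $T\mapsto f((G\setminus S)\cup T)$ on subsets of $S$. Let $\mathcal B$ be the event that some nonempty $T\subsetneq S$ is a minimal set on which this function equals $1$. Outside $\mathcal B$, the function is either constant or the indicator of $T=S$. So outside $\mathcal B$, the derivative $\partial_Sf$ is the indicator that $S$ completes $G$.

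If $T$ is such a minimal set and $G\cap S=\varnothing$, then $T$ completes $G$. The event $G\cap S=\varnothing$ is independent of $G\setminus S$ and has probability at least $\frac12$. Also $x(T)\le-1$. By Lemma 2.3 and (4.3),
$$\mathbb P(\mathcal B)\le2\sum_{\varnothing\ne T\subsetneq S}\pi(T)\le4\cdot2^a(2\ell)^an^{-1/a}.$$
Since $|\partial_Sf|\le2^a$ and $a^2\log\ell=o(\log n)$, we obtain $\mathbb E[\partial_Sf]=\pi(S)+o(1/\ell)=(1+o(1))\pi(S)$. By (2.2),
$$\sum_{S\cong F}\hat f(S)^2=(1-p)^a\mu\,(\mathbb E[\partial_Sf])^2\ge(1-o(1))\frac{t^2}{25\mu}=\frac{1-o(1)}{3750}.$$
These sets have size $a=O(1/\varepsilon)$, and $\varepsilon\le\frac12$. So by (2.1), $\operatorname{Cov}(f(\omega),f(\omega^\varepsilon))$ is bounded away from $0$. ∎

### 4.5. Proof of Theorem 1.1

We may replace $\ell_n$ by $\min(\ell_n,\lfloor\log n\rfloor)$, since both conditions fail along any subsequence on which $\ell_n\ge\lfloor\log n\rfloor$. The covariance and $\Gamma$ both decrease as the noise grows, so it suffices to consider fixed $\varepsilon\le\frac12$.

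Part (1) is then Theorem 1.2 with $\varepsilon$ fixed.

For part (2), note that for fixed $\varepsilon$ the quantity $s$ of Theorem 1.3 satisfies
$$s\log s\sim\varepsilon^{-1}\log\ell_n\,\log\log\ell_n .$$
If $\ell_n=o(\log n/(\log\log n\,\log\log\log n))$, then Theorem 1.3(1) applies for every fixed $\varepsilon\le\frac12$. Otherwise, along a subsequence, $\ell_n\ge c\log n/(\log\log n\,\log\log\log n)$ for some $c>0$. Along it we have $\ell_n\,s\log s\ge(c-o(1))\,\varepsilon^{-1}\log n$, and Theorem 1.3(2) applies with $\varepsilon=\min(\frac12,c/2000)$. ∎
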